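# Leaves of every rank in plane trees: product formulas and real zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Deutsch and Elizalde counted plane trees by old leaves (first children) and young leaves. We give a product formula that counts the leaves in every sibling position separately and also records all six leaf types of Li and Lin. For every $r$, we prove that the leaves that are $r$-th children have a real-rooted generating polynomial. This holds over all trees of a given size, and also when the numbers of old and young leaves are prescribed. More generally, every non-overlapping pattern in plane trees has a real-rooted occurrence polynomial. The main tool is a real-rootedness theorem for trinomial coefficients.

## 1. Previous work and new results

Let $\mathcal T_n$ be the set of plane trees with $n\ge1$ edges, and let $\mathcal T_{n,k}$ consist of those with $k$ leaves. A non-root vertex has **rank** $r$ if it is the $r$-th child of its parent, counted from the left. Write $n_r$ for the number of vertices of rank $r$ and $\ell_r$ for the number of leaves of rank $r$. A leaf is *old* if its rank is $1$, and *young* otherwise.

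Let $\mathbb H$ be the open upper half-plane. A polynomial is *stable* if it is nonzero whenever all its variables lie in $\mathbb H$. Nonzero constants count as real-rooted.

### What was known

Chen, Deutsch and Elizalde [1] found the generating function for old and young leaves. They showed that the number of trees in $\mathcal T_n$ with $i$ old and $j$ young leaves is
$$\frac1n\binom ni\binom{n-i}{j}\binom{n-i-j}{i-1}.\tag{1}$$

Dong, Du, Ji and Zhang [2] and Li and Lin [3] refined this classification to six types.

* An old leaf without siblings is a *singleton*. It is *without uncle* if its parent has no sibling to its left, and *with uncle* otherwise.
* An old leaf with siblings is *elder*. It is a *twin* if the next sibling is a leaf, and a *non-twin* otherwise.
* A young leaf is a *second* leaf if its rank is $2$, and a *younger* leaf otherwise.

The generating function for singleton, elder and young leaves is in [2]. The one for singleton, twin, non-twin, second and younger leaves is in [3]. Related statistics on labelled trees appear in [4]. These classifications do not distinguish the ranks $3,4,5,\dots$.

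It is classical that the Narayana polynomials, which count all leaves, are real-rooted. This was recently extended to weakly increasing trees [5]. The old-leaf polynomial on $\mathcal T_n$ is real-rooted by [2]. Bóna et al. [6] proved real-rootedness on $\mathcal T_{n,k}$ for $UUD$-factors of the associated Dyck path, that is, for old leaves whose parent is not the root. For larger patterns, counting formulas [7] and central limit theorems for fringe subtrees [8] are known. I know of no earlier real-rootedness theorem for general patterns or for leaves of general rank.

### What is new

The first theorem refines (1) and the plane-tree distributions of [2, 3].

**Theorem A.** Let $n_1\ge n_2\ge\cdots\ge0$ be integers with sum $n$. Let $0\le \ell_r\le n_r$ satisfy $\sum_r\ell_r=n+1-n_1$, and let $\ell_1=s+p+q$ with $s,p,q\ge0$. The number of plane trees with these values of all $n_r$ and $\ell_r$, and with $s$ singleton, $p$ twin and $q$ non-twin leaves, is
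$$\frac1{n_1}\binom{n_1-n_2}{s}\binom{\ell_2}{p}\binom{n_2-\ell_2}{q}\prod_{r\ge2}\binom{n_{r-1}}{n_r}\binom{n_r}{\ell_r}.\tag{2}$$
If $n\ge2$ and such trees exist, the proportion of them with exactly $s_0$ singleton leaves without uncle is
$$\binom{n_1-\ell_1}{s_0}\binom{\ell_1-1}{s-s_0}\Big/\binom{n_1-1}{s}.\tag{3}$$

Theorem A is proved by the standard cycle-lemma method. The main contributions are the next three theorems, which locate the zeros.

**Theorem B.** Let $1\le k\le n$ and $r\ge2$.

1. The following polynomials are stable:
$$F=\sum_{T\in\mathcal T_{n,k}}x^{\ell_1}y^{\ell_r}z^{k-\ell_1-\ell_r},\qquad G=\sum_{T\in\mathcal T_{n,k}}x^{\#\text{singleton}}\,y^{\#\text{elder}}\,z^{\#\text{young}}.$$
2. On each nonempty class of trees counted by (1), the polynomial $\sum_T y^{\ell_r}$ is real-rooted.
3. Let $S$ be a finite set of ranks. The polynomial $\sum_{T\in\mathcal T_{n,k}}y^{\sum_{h\in S}\ell_h}$ is real-rooted for all $n,k$ if and only if $S$ has at most one element greater than $1$.

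Part 3 shows that part 1 is sharp: stability fails in general if a second rank greater than $1$ is given its own variable in $F$.

To define patterns, let $\bullet$ be the one-vertex tree. Let $T_1\circ T_2$ be obtained by attaching the root of $T_2$ as a new last child of the root of $T_1$. Every tree in $\mathcal T_n$ is uniquely a bracketed product of $n+1$ symbols $\bullet$, and the $n$ signs $\circ$ correspond to its edges.

A **pattern of type $(a,b)$** is a bracketed product of symbols $\bullet$ and wildcards $*$, containing $a\ge1$ signs $\circ$ and $b\ge1$ symbols $\bullet$. An *occurrence* in $T$ is a subexpression obtained by replacing the wildcards with arbitrary trees. It *uses* the $a$ edges corresponding to the signs of the pattern. A pattern is **non-overlapping** if two distinct occurrences in a tree never use a common edge.

**Theorem C.** For every non-overlapping pattern $P$ of type $(a,b)$ and every $n\ge1$, the polynomial
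$$\sum_{T\in\mathcal T_n}x^{\operatorname{occ}_P(T)}=\sum_j\frac{(2n-(a+b-1)j)!}{j!\,(n-aj)!\,(n+1-bj)!}\,(x-1)^j\tag{4}$$
has only real zeros.

Sums of this kind run over all $j\ge0$ for which the factorials in the denominator have nonnegative arguments. The identity in (4) is of a classical kind [7]; the new assertion is the real-rootedness.

The table lists some statistics covered by Theorem C. Here $\tau$ is any plane tree with $t$ vertices, $R_1=\bullet$, and $R_{r+1}=R_r\circ *$.

| Statistic | Pattern | Type |
|---|---|---|
| leaves | $*\circ\bullet$ | $(1,1)$ |
| old leaves | $\bullet\circ\bullet$ | $(1,2)$ |
| leaves of rank $r$ | $R_r\circ\bullet$ | $(r,2)$ |
| singleton leaves ($n\ge2$) | $*\circ(\bullet\circ\bullet)$ | $(2,2)$ |
| singleton leaves without uncle ($n\ge2$) | $\bullet\circ(\bullet\circ\bullet)$ | $(2,3)$ |
| elder leaves | $(\bullet\circ\bullet)\circ *$ | $(2,2)$ |
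| twin leaves | $(\bullet\circ\bullet)\circ\bullet$ | $(2,3)$ |
| non-root vertices whose full subtree is $\tau$ | $*\circ\tau$ | $(t,t)$ |
| vertices of rank $r$ whose full subtree is $\tau$ | $R_r\circ\tau$ | $(t+r-1,t+1)$ |

These patterns are non-overlapping because distinct vertices have disjoint sets of child edges, and a copy of $\tau$ cannot properly contain another. The first two rows are the previously known cases.

Theorems B and C both follow from the next result. Fix integers $a,b\ge1$ and put $c=a+b-1$. For $v=(v_1,v_2)\in\mathbb Z_{\ge0}^2$, write $|v|=v_1+v_2$ and define
$$E_v(X)=\sum_j\frac{(|v|-cj)!\;X^j}{j!\,(v_1-aj)!\,(v_2-bj)!},\qquad D_v(X)=\sum_j\frac{(|v|-cj-1)!\;X^j}{j!\,(v_1-aj)!\,(v_2-bj)!}.$$
The second polynomial is defined for $v\ne0$.

**Theorem D.** All zeros of $D_v$ and $E_v$ are real and negative.

The polynomial $E_v$ counts lattice paths from $0$ to $v$ with steps $(1,0)$, $(0,1)$, $(a,b)$ by their number of $(a,b)$-steps. The case $a=b=1$ is the classical one of Delannoy paths. Theorem D is a trinomial analogue of Yu's theorem [9] on binomial coefficients along rays of Pascal's triangle.

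## 2. Proof of Theorem D

We control ratios of neighbouring polynomials on a half-plane, an idea familiar from Heilmann and Lieb [10]. The difficulty is that such a ratio may map $\mathbb H$ into either half-plane, depending on $v$. The induction treats the two possibilities differently.

Put $w=(w_1,w_2)=(a,b)$, so that $|w|=c+1$ and $1\le w_i\le c$. Let $\varepsilon_1,\varepsilon_2$ be the unit vectors. Call $v$ **active** if $v\ge w$ coordinatewise. If $v$ is inactive, the polynomials are positive constants.

Let $\vartheta=X\frac{d}{dX}$. For active $v$, comparing coefficients gives
$$E_v=(|v|-c\vartheta)D_v,\qquad E_{v-\varepsilon_i}=(v_i-w_i\vartheta)D_v,\qquad XE_{v-w}=\vartheta D_v.\tag{5}$$
In particular,
$$v_iD_v=E_{v-\varepsilon_i}+w_iXE_{v-w}\qquad(i=1,2).\tag{6}$$
Define the linear functions
$$\sigma_i(u)=w_i|u|-cu_i.$$

We prove by induction on $|v|$ that $D_v$ has no zero in $\mathbb H$. Its coefficients are positive, so its zeros are then real and negative. Fix an active $v$, and assume the claim for all $u$ with $0<|u|<|v|$.

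### Step 1: consequences of the induction hypothesis

Let $u$ be active with $|u|<|v|$. Then $D_u$ is nonconstant, with negative zeros $-\rho_1,\dots,-\rho_d$. For $X\in\mathbb H$,
$$t:=\frac{\vartheta D_u}{D_u}=\sum_{h=1}^d\frac{X}{X+\rho_h}\in\mathbb H.$$
By (5), $E_u=(|u|-ct)D_u$ does not vanish on $\mathbb H$, so it too has only negative zeros. (This also shows that the assertion about $E$ in Theorem D follows from the assertion about $D$.) Moreover,
$$\frac{XE_{u-w}}{E_u}=\frac{t}{|u|-ct},\qquad \frac{E_u}{E_{u-\varepsilon_i}}=\frac{|u|-ct}{u_i-w_it}.\tag{7}$$
These are real Möbius transformations of $t$, with determinants $|u|$ and $\sigma_i(u)$ respectively. Hence the first ratio lies in $\mathbb H$, and the imaginary part of the second has the sign of $\sigma_i(u)$.

For every $u$ with $|u|<|v|$, write $E_u(X)=E_u(0)\prod_h(1+X/\lambda_h)$ with $\lambda_h>0$, and set
$$\theta_u(X)=\sum_h\operatorname{Arg}(1+X/\lambda_h).$$
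This is a continuous argument of $E_u$ on $\mathbb H$, and it tends to $0$ as $X\to0$. It is identically $0$ if $u$ is inactive. Put $\varphi=\operatorname{Arg}X\in(0,\pi)$.

For active $u$ with $|u|<|v|$, the following hold throughout $\mathbb H$:
$$0<\varphi+\theta_{u-w}-\theta_u<\pi,\tag{8}$$
$$\theta_u-\theta_{u-\varepsilon_i}\in\begin{cases}(0,\pi)&\text{if }\sigma_i(u)>0,\\ \{0\}&\text{if }\sigma_i(u)=0,\\ (-\pi,0)&\text{if }\sigma_i(u)<0.\end{cases}\tag{9}$$
Indeed, these two expressions are continuous arguments of the ratios in (7) on the connected set $\mathbb H$. Their limits as $X\to0$ along the imaginary axis are $\pi/2$ and $0$, which determines the branches.

### Step 2: reduction to an angle bound

Put $v'=v-w$ and
$$\Omega_i=\varphi+\theta_{v'}-\theta_{v-\varepsilon_i}.$$
This is an argument of the ratio of the two nonzero terms on the right of (6). It suffices to find one $i$ with $-\pi<\Omega_i<\pi$, because those terms then cannot cancel.

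If $v'_i=0$ for some $i$, then $v'$ and $v-\varepsilon_i$ are both inactive. Thus $\Omega_i=\varphi$, and we are done.

Now assume $v'_1,v'_2\ge1$. Both points $v-\varepsilon_i$ are then active, and
$$\Omega_i=\bigl(\varphi+\theta_{v'-\varepsilon_i}-\theta_{v-\varepsilon_i}\bigr)+\bigl(\theta_{v'}-\theta_{v'-\varepsilon_i}\bigr).\tag{10}$$
The first bracket lies in $(0,\pi)$, by (8) with $u=v-\varepsilon_i$. The second lies in $(-\pi,\pi)$ by (9) if $v'$ is active, and equals $0$ otherwise. So $\Omega_i>-\pi$ for both $i$. It remains to find $i$ with $\Omega_i<\pi$.

### Step 3: the upper bound

**Case 1: $v'$ is inactive, or $\sigma_i(v')\le0$ for some $i$.** For a suitable $i$, the second bracket in (10) is at most $0$. Hence $\Omega_i<\pi$.

**Case 2: $v'$ is active and $\sigma_1(v'),\sigma_2(v')>0$.** Since $\sigma_i(w)=w_i$, we also have $\sigma_i(v)>0$ for both $i$.

Call a step $u\to u+\varepsilon_i$ *good* if $\sigma_i(u+\varepsilon_i)>0$. We claim that from every $u\ne v$ in the box $v'\le u\le v$ there is a good step that stays in the box.

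* Suppose $u_1<v_1$ and $u_2<v_2$. Since $u$ is active, $|u|\ge c+1$, and so
$$\sigma_1(u+\varepsilon_1)+\sigma_2(u+\varepsilon_2)=|u|+1-c>0.$$
One of the two steps is therefore good.
* Suppose $u$ differs from $v$ only in coordinate $i$. Then $u+\varepsilon_i=v-h\varepsilon_i$ for some $h\ge0$, and
$$\sigma_i(u+\varepsilon_i)=\sigma_i(v)+h(c-w_i)>0.$$

Thus there is a path of good steps from $v'$ to $v$. Let $v-\varepsilon_i$ be its penultimate point. All points of the path are active, so (9) applies to every step before the last. It gives $\theta_{v'}\le\theta_{v-\varepsilon_i}$, and hence $\Omega_i\le\varphi<\pi$.

This completes the induction. ∎

## 3. Proofs of Theorems A and C

We use the following form of the Dvoretzky–Motzkin cycle lemma; see [11, §5.3].

**Lemma 1.** Suppose $N\ge1$ distinguishable nodes each carry an ordered list of slots, with $N-1$ slots in total. There are $(N-1)!$ ways to assemble them into a rooted tree in which each slot holds one child.

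*Proof.* Give each node the value (number of slots) $-\,1$. These values sum to $-1$. Preorder identifies the trees with the orderings of the nodes whose proper partial sums are all nonnegative. By the cycle lemma, exactly one of the $N$ rotations of each ordering has this property. ∎

### Proof of Theorem A

A tree in $\mathcal T_{n,k}$ has $m=n+1-k$ internal vertices. The number $n_r$ equals the number of vertices with at least $r$ children, so $n_1=m$.

Describe an internal vertex by its **card**: the word listing its children from left to right as "leaf" or "slot", where a slot stands for an internal child. Labelling the internal vertices by $1,\dots,m$ produces a sequence of $m$ nonempty cards with $n$ letters in total, of which $m-1$ are slots. Each tree has $m!$ labellings. By Lemma 1, each such sequence comes from $(m-1)!$ labelled trees. So, for any condition on the multiset of cards,
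$$\#\{\text{trees}\}=\frac1m\,\#\{\text{card sequences}\}.\tag{11}$$

The lengths of the cards can be chosen in $\prod_{r\ge2}\binom{n_{r-1}}{n_r}$ ways. The leaves of ranks $r\ge2$ can then be chosen in $\prod_{r\ge2}\binom{n_r}{\ell_r}$ ways. It remains to choose the cards whose first letter is a leaf. We must take:

* $s$ of the $n_1-n_2$ cards of length one;
* $p$ of the $\ell_2$ cards whose second letter is a leaf;
* $q$ of the $n_2-\ell_2$ cards whose second letter is a slot.

This proves (2).

For (3), fix a card sequence. The $s$ cards consisting of a single leaf have no slots, and none can be the root because $n\ge2$. However we place them in distinct slots, Lemma 1 gives $(m-s-1)!$ ways to assemble the remaining cards. So they occupy a uniformly distributed $s$-subset of the $m-1$ slots. Exactly $n_1-\ell_1$ slots have rank $1$, and the other $\ell_1-1$ have higher rank. This proves (3). ∎

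Summing (2) over $s+p+q=\ell_1$ by Vandermonde's identity gives the count by ranks alone:
$$\frac1{n_1}\prod_{r\ge1}\binom{n_r}{n_{r+1}}\binom{n_r}{\ell_r}.$$
Summing further, with $\ell_1=i$ and $\sum_{r\ge2}\ell_r=j$ fixed, gives $\frac1m\binom{n-1}{m-1}\binom mi\binom{n-m}{j}$ with $m=n+1-i-j$. This equals (1).

### Proof of Theorem C

The coefficient of $X^j$ in $\sum_T(1+X)^{\operatorname{occ}_P(T)}$ counts trees with a set of $j$ marked occurrences. View the expression for $T$ as a full binary tree, with nodes $\circ$ and $\bullet$.

The marked occurrences use disjoint sets of nodes $\circ$. Their nodes $\bullet$ are also disjoint, since the parent of each $\bullet$ of the pattern is a $\circ$ of the pattern. Contract each marked occurrence to a special node with one ordered slot for each of its $a+1-b$ wildcards.

This is a bijection onto the ordered trees with $j$ special nodes, $n-aj$ binary nodes $\circ$, and $n+1-bj$ nodes $\bullet$. The inverse replaces each special node by a marked copy of $P$. There are $N=2n+1-cj$ nodes and $N-1$ slots. By Lemma 1, the number of these trees is
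$$\frac{(2n-cj)!}{j!\,(n-aj)!\,(n+1-bj)!}.$$
This proves (4). The polynomial in (4) is $D_{(n,n+1)}(x-1)$, which is real-rooted by Theorem D. ∎

## 4. Proof of Theorem B

**Lemma 2.** Let $1\le m\le n$ and $r\ge2$. Let $Q_r(y)$ count the compositions of $n$ into $m$ positive parts by their number of parts that are at least $r$. Then $\deg Q_r\le\min(m,n-m)$, and all zeros of $Q_r$ are real and nonpositive.

*Proof.* The degree bound is immediate. Mark $j$ parts that are at least $r$, and subtract $r-1$ from each. This gives
$$Q_r(1+X)=\sum_{0\le j\le (n-m)/(r-1)}\binom mj\binom{n-1-(r-1)j}{m-1}X^j=m\,D_{(n-m,m)}(X),$$
where $D$ is taken with $(a,b)=(r-1,1)$. By Theorem D, the zeros of $Q_r$ are real. They are nonpositive because $Q_r$ has nonnegative coefficients. ∎

We also need two standard facts.

**(a)** For $0\le k\le N$, the elementary symmetric polynomial $e_k(\xi_1,\dots,\xi_N)$ is stable. Indeed, if all $\xi_i\in\mathbb H$, then $\prod_i(u+\xi_i)$ has all its zeros in the open lower half-plane. By the Gauss–Lucas theorem, so does its $(N-k)$-th derivative, whose value at $u=0$ is $(N-k)!\,e_k$.

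**(b)** Setting some variables of a real homogeneous stable polynomial equal to $y$, and the others equal to $1$, gives a real-rooted polynomial. Indeed, for $y\in\mathbb H$ we can choose $\omega$ with $\omega,\omega y\in\mathbb H$ and multiply all the variables by $\omega$.

### Part 1

Put $m=n+1-k$. A card sequence consists of a composition $d$ of $n$ into $m$ parts, together with a choice of $k$ of its $n$ positions to be leaves. Assign to each position the variable that a leaf there would receive.

* For $F$, first positions get $x$, $r$-th positions get $y$, and all others get $z$.
* For $G$, the first position of a card gets $x$ if the card has length one and $y$ otherwise. All other positions get $z$.

Let $W(x,y,z)$ be the sum over $d$ of the product of all $n$ assigned variables. By (11), the polynomial in question equals
$$\frac1m\,[u^{n-k}]\,W(u+x,u+y,u+z).\tag{12}$$
For $F$ and $G$ respectively,
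$$W=x^mz^{n-m}Q_r(y/z)\qquad\text{and}\qquad W=x^mz^{n-m}Q_2(y/x).$$
By Lemma 2, in both cases $W$ is a product of $n$ nonzero linear forms with nonnegative coefficients. Since $W(1,1,1)=\binom{n-1}{m-1}$, we can write
$$W=\binom{n-1}{m-1}L_1\cdots L_n,$$
where each $L_h$ is a convex combination of $x,y,z$. Then $L_h(u+x,u+y,u+z)=u+L_h(x,y,z)$, so (12) equals
$$\frac1m\binom{n-1}{m-1}\,e_k(L_1,\dots,L_n).\tag{13}$$
If $x,y,z\in\mathbb H$, then every $L_h$ lies in $\mathbb H$. Stability follows from (a).

### Part 2

For $F$, we may take $L_1=\dots=L_m=x$, with the remaining forms involving only $y$ and $z$. By (13), the coefficient of $x^i$ in $F$ is
$$\frac1m\binom{n-1}{m-1}\binom mi\,e_{k-i}(L_{m+1},\dots,L_n).$$
If it is nonzero, it is homogeneous and stable in $y,z$ by (a). Set $z=1$ and apply (b).

### Part 3

If $S\subseteq\{1,r\}$ for some $r\ge2$, apply (b) to $F$.

Conversely, suppose $S$ has at least two elements greater than $1$. Take $k=n-1$ and let $n\to\infty$. A tree in $\mathcal T_{n,n-1}$ is determined by its root degree $d\in\{1,\dots,n-1\}$ and the rank $h\le d$ of the only internal child of the root. There are $\binom n2$ such trees; choose one uniformly.

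Put $f(d)=|S\cap\{1,\dots,d\}|$. The number of leaves with rank in $S$ is
$$Y=f(d)+f(n-d)-\mathbf 1_{h\in S}.$$
Let $Z=2|S|-Y$, so $0\le Z\le2|S|$. The event $Z>0$ requires $d<\max S$, or $n-d<\max S$, or $h\in S$. Only $O(n)$ trees qualify, so $\mathbb EZ=O(1/n)$.

On the other hand, each of the $n-1$ trees with $d=n-1$ has $Z\ge|S|-f(1)\ge2$. Thus $\mathbb P(Z\ge2)\ge2/n$.

If the generating polynomial of $Y$ were real-rooted, then so would be that of $Z$. Factoring it would express $Z$ in distribution as a sum of independent Bernoulli variables, with means $p_1,p_2,\dots$. Hence
$$\mathbb P(Z\ge2)\le\sum_{i<j}p_ip_j\le\tfrac12(\mathbb EZ)^2=O(n^{-2}).$$
This is a contradiction for large $n$. ∎

## 5. Consequences and limits

**Corollary.** Let $Y$ be the number of occurrences of a non-overlapping pattern in a uniform tree from $\mathcal T_n$. Alternatively, let $Y=\ell_r$ for a uniform tree from $\mathcal T_{n,k}$ or from a nonempty class counted by (1). Then $Y$ is distributed as a sum of independent Bernoulli variables, so its distribution is log-concave and unimodal. If $\operatorname{Var}Y>0$, then
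$$\sup_{x\in\mathbb R}\left|\,\mathbb P\!\left(\frac{Y-\mathbb EY}{\sqrt{\operatorname{Var}Y}}\le x\right)-\Phi(x)\right|\le\frac{C}{\sqrt{\operatorname{Var}Y}},$$
where $\Phi$ is the standard normal distribution function and $C$ is an absolute constant.

*Proof.* By Theorems B and C, the probability generating function of $Y$ is a product of factors $1-p+px$ with $0\le p\le1$. The third absolute central moment of a Bernoulli variable is at most its variance, so the bound is the Berry–Esseen inequality. ∎

Since $C$ is absolute, asymptotic normality holds whenever the variance tends to infinity, even if the pattern or the rank grows with $n$.

The non-overlap hypothesis in Theorem C cannot be dropped. The overlapping pattern $(*\circ *)\circ\bullet$ counts young leaves. Its polynomial on $\mathcal T_3$ is $2+2x+x^2$, which has no real zero.
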